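\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\FF{{\cal F}}
\def\PP{{\cal P}}
\def\opt{{\sf opt}}

\title{A simple algorithm for leaf-to-leaf connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Crossing Family Augmentation} problem asks to cover a symmetric crossing set family
by as few edges as possible from a given set $E$.
The {\sc Block-Tree Augmentation} problem asks to make a tree $2$-connected by as few edges as possible from $E$.
Nutov \cite{N} obtained approximation ratio $5/3$ for the leaf-to-leaf versions of both problems,
through a reduction to a connected dominating set problem.
We give a short direct proof. Our algorithm computes one maximum matching and then merges sets of leaves,
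much as Kruskal's algorithm does. The lower bound comes from counting the edges in the components of an optimal solution.
One more lemma, on the order in which to process the matching, improves the ratio for both problems to $3/2$.
\end{abstract}

\noindent{\bf Keywords:} connectivity augmentation, crossing family, matching, approximation algorithm

\section{Introduction}

Subsets $A,B$ of a groundset $V$ {\bf cross} if they have a common element and their union is not $V$.
A family $\FF$ of subsets of $V$ is {\bf crossing} if it contains the intersection and the union of any two members that cross,
and is {\bf symmetric} if it is closed under complements.
An edge {\bf covers} $A$ if it joins $A$ to $V \setminus A$,
and an edge set covers $\FF$ if each member of $\FF$ is covered by one of its edges.
We consider two problems.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Crossing Family Augmentation} \\
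{\em Input:} \ \ A symmetric crossing family $\FF$ and a set $E$ of edges, both on $V$. \\
{\em Output:} A smallest subset $J$ of $E$ covering $\FF$.
\end{minipage}} \end{center}

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Block-Tree Augmentation} \\
{\em Input:} \ \ A tree $T$ with at least three nodes and a set $E$ of edges on its nodes. \\
{\em Output:} A smallest subset $J$ of $E$ whose addition makes $T$ $2$-node-connected.
\end{minipage}} \end{center}

When $\FF$ is the family of minimum cuts of a connected graph, the first problem asks to raise the edge-connectivity by one;
this case is equivalent to {\sc Cactus Augmentation} \cite{DKL}.
A {\bf leaf} of $\FF$ is a member that contains no other member.
An instance is {\bf leaf-to-leaf} if each edge of $E$ joins two leaves, of $\FF$ or of $T$, respectively.
We give a new proof of the following result, which is Theorem~1 of Nutov's paper \cite{N}.
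(The other results of \cite{N}, on general instances and on element connectivity, are not treated here.)

\begin{theorem}[Nutov \cite{N}] \label{t:1}
There is a polynomial time $5/3$-approximation algorithm for leaf-to-leaf instances of
{\sc Crossing Family Augmentation} and of {\sc Block-Tree Augmentation}.
\end{theorem}

The proof in \cite{N} rests on a theorem of \cite{N-2c} that identifies the feasible solutions
with the connected dominating sets of an auxiliary incidence graph.
It runs a greedy algorithm on a sequence of residual instances, and proves by induction
a lower bound for the instance at which this algorithm stops.
We need no incidence graph, no characterization of feasible solutions, and no residual instances.
Once the leaves are shrunk to single nodes, we use the crossing property just once, to intersect two sets.
Our only outside tool, which \cite{N} does not need, is that a maximum matching can be found in polynomial time \cite{E}.

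Several ingredients come from earlier work.
Gaining from a pair of edges that no member of $\FF$ separates is the idea of \cite{N},
which builds on the work of G\'alvez, Grandoni, Jabal Ameli, and Sornat \cite{GGAS} on cycles.
Computing a matching after discarding unhelpful edges is the approach of Maduel and Nutov \cite{MN} for laminar families,
and of Cecchetto, Traub, and Zenklusen \cite{CTZ} for cacti; the latter complete the matching by a linear programming argument.
The revised version of \cite{N-2c} contains the reduction of {\sc Block-Tree Augmentation} to crossing families,
which we reprove for our case in Lemma~\ref{l:tree}, and uses an intersection step like the one in Lemma~\ref{l:lb}.
What is new here is that each matching edge comes with a second edge, its {\em partner}, that certifies a gain.
This reduces the analysis of the completion to counting the parts of a partition.

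Choosing the partners with a little more care gives a better ratio.

\begin{theorem} \label{t:2}
Theorem~\ref{t:1} holds with $3/2$ in place of $5/3$.
\end{theorem}

For leaf-to-leaf {\sc Cactus Augmentation}, the matching algorithm of \cite{CTZ} already has ratio $3/2$,
and with further techniques that paper reaches $1.29$.
As far as we know, Theorem~\ref{t:2} is new for {\sc Block-Tree Augmentation} and for arbitrary symmetric crossing families.
Without the leaf-to-leaf assumption, ratio $1.8596$ for both problems follows from \cite{N-2c,HJS}.

The family $\FF$ may be given by the oracle of \cite{N-2c}, which is also the model of \cite{N}.
Given nodes $s,t$ and an edge set $J$, the oracle returns an inclusion minimal member of $\FF$
that contains $s$, avoids $t$, and is not covered by $J$, or reports that there is none.

\section{The matching algorithm (Theorem~\ref{t:1})} \label{s:main}

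We start with {\sc Crossing Family Augmentation}, and show at the end of the section that it includes the other problem.
We assume that $E$ covers $\FF$, so $\emptyset,V \notin \FF$, and write $\opt$ for the optimal value.
An edge is identified with the set of its two ends.
A set $A$ {\bf splits} a set $X$ if $X$ meets both $A$ and $V \setminus A$.

No $A \in \FF$ splits a leaf $C$. Otherwise, replacing $A$ by its complement if needed, we may assume that $A \cup C \neq V$,
and then $A \cap C$ is a member of $\FF$ smaller than $C$.
So the leaves are disjoint, and we may shrink each to a single node, discarding loops and parallel edges.
Let $L$ be the set of these nodes and let $\ell=|L|$. Then $E$ is an edge set on $L$.
Every feasible solution has an edge at each node of $L$, hence
\[
\opt \geq \ell/2 \ .
\]
The case $\ell \leq 2$ is trivial, so let $\ell \geq 3$.
Then every edge is contained in some member of $\FF$, namely, in the complement of a third leaf.

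Two disjoint edges $e,f \in E$ are {\bf partners} if no member of $\FF$ contains $e$ and is disjoint from $f$.
Since $\FF$ is symmetric, so is this relation. (For the minimum cuts of a cycle, partners are crossing chords.)
An edge is {\bf good} if it has a partner.
Let $M$ be a maximum matching in the graph of good edges, and let $m=|M|$.

\begin{lemma} \label{l:lb}
$\opt \geq (2\ell-m)/3$.
\end{lemma}
\begin{proof}
Let $J^*$ be an optimal solution. We claim that an edge $e \in J^*$ that meets no other edge of $J^*$ is good.
Let $A$ be inclusion minimal among the members of $\FF$ that contain $e$, and let $f \in J^*$ cover $A$.
Then $f \neq e$, so $f$ is disjoint from $e$.
Suppose that some $B \in \FF$ contains $e$ and is disjoint from $f$.
One end of $f$ is outside $A \cup B$, so $A,B$ cross and $e \subseteq A \cap B \in \FF$.
The other end of $f$ is in $A \setminus B$, which contradicts the minimality of $A$.
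Thus $f$ is a partner of $e$.

By the claim, at most $m$ components of the graph $(L,J^*)$ have two nodes, and none has a single node.
A component with $c=2$ nodes has $(2c-1)/3$ edges,
and a component with $c \geq 3$ nodes has at least $c-1 \geq 2c/3$ edges. Summing over the components gives the lemma.
\end{proof}

The algorithm keeps an edge set $J$ and a partition $\PP$ of $L$.
The operation {\sc Join}$(f)$ does nothing if $f$ lies within one part;
otherwise, it adds $f$ to $J$ and merges the two parts that $f$ meets.
Applied to all edges, this operation would build a spanning forest of $(L,E)$.
We use the matching to get some of the merges for free.

\begin{algorithm}[ht]
\caption{{\sc Match-and-Merge}} \label{alg}
\DontPrintSemicolon
$J \gets \emptyset$, \ $\PP \gets \{\{v\}:v \in L\}$, \ $N \gets M$\;
\While{$N \neq \emptyset$}{
  choose $e \in N$ and a partner $f \in E$ of $e$\;
  {\sc Join}$(f)$\;
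  add $e$ to $J$, and merge the parts that meet $e \cup f$ into one part\;
  remove from $N$ every edge that meets $e \cup f$\;
}
apply {\sc Join} to each edge of $E$\;
\Return{$J$}\;
\end{algorithm}

\begin{lemma} \label{l:ub}
If the while-loop has $k$ iterations, then the output $J$ covers $\FF$ and $|J| \leq \ell-1-k$.
\end{lemma}
\begin{proof}
The algorithm maintains two invariants, which clearly hold at the start.
\begin{itemize}
\item[(i)] Between iterations, each end of an edge in $N$ forms a singleton part.
\item[(ii)] A member of $\FF$ that is not covered by $J$ splits no part.
\end{itemize}
An iteration changes only parts that meet $e \cup f$, so step~6 restores (i).
{\sc Join}$(f)$ preserves (ii), since a set that splits neither $f$ nor the two parts that $f$ meets does not split their union.
Consider step~5. At this point $f$ lies within one part $Q$.
As $e$ is disjoint from $f$, its ends still form singleton parts, so three distinct parts are merged into $Q \cup e$.
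Let $A \in \FF$ be uncovered after this step. Then $A$ splits neither $Q$ nor $e$.
If $A$ split $Q \cup e$, then $A$ or its complement would contain $e$ and be disjoint from $f$,
which is impossible for partners. So step~5 also preserves (ii).

After step~7, every edge of $E$ lies within a part.
By (ii), a member of $\FF$ not covered by $J$ would not be covered by $E$ either. Hence $J$ covers $\FF$.
Each edge added by {\sc Join} reduces the number of parts by one, and each of the $k$ edges added at step~5 reduces it by two.
Therefore $|J|+k \leq \ell-1$.
\end{proof}

An iteration removes at most three edges from the matching $N$: the edge $e$, and at most one edge at each end of $f$.
Thus $k \geq m/3$, and the two lemmas give
\[
|J| \ < \ \ell-\frac{m}{3} \ = \ \frac{2\ell-m}{3}+\frac{\ell}{3} \ \leq \ \opt+\frac{2}{3}\,\opt \ = \ \frac{5}{3}\,\opt \ .
\]

To run the algorithm in polynomial time we need only the leaves and the partner relation.
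The leaves are the minimal sets among the oracle's answers for $J=\emptyset$ and all pairs $s,t$.
Disjoint edges $e,f$ are partners exactly when the oracle finds no set for $J=\{e,f\}$, an end $s$ of $e$, and an end $t$ of $f$.

\medskip

Now consider a leaf-to-leaf instance of {\sc Block-Tree Augmentation}, and let $L$ be the set of leaves of $T$.
For a non-leaf node $v$, each component of $T-v$ contains a non-empty subset of $L$, which we call a {\bf branch} at $v$.
Let $\FF$ consist of the sets $A \neq \emptyset,L$ that are unions of branches at a common node.

\begin{lemma}[cf.\ \cite{N-2c}] \label{l:tree}
$\FF$ is a symmetric crossing family on $L$ whose leaves are the singletons.
A set $J \subseteq E$ covers $\FF$ if and only if $T \cup J$ is $2$-connected.
\end{lemma}
\begin{proof}
The branches at a node partition $L$ into at least two sets, so $\FF$ is symmetric.
Each leaf of $T$ forms a branch at its neighbor, so $\FF$ contains all singletons.
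Let $A,B \in \FF$ cross, where $A$ is a union of branches at $u$ and $B$ is a union of branches at $v$.
If $u=v$ then clearly $A \cap B,A \cup B \in \FF$.
If $u \neq v$, then the branch at $u$ towards $v$ and the branch at $v$ towards $u$ have union $L$.
Hence one of $A,L \setminus A$ and one of $B,L \setminus B$ have union $L$.
As $A,B$ cross, this means that one of them contains the other, and again $A \cap B,A \cup B \in \FF$.

Deleting a leaf does not disconnect $T$. For a non-leaf $v$, since all edges of $J$ have their ends in $L$,
the graph $(T \cup J)-v$ is connected exactly when $J$ covers every union $A \neq \emptyset,L$ of branches at $v$.
\end{proof}

For this family, disjoint edges $e,f$ are partners exactly when every non-leaf node has a branch that meets both $e$ and $f$,
and this can be tested in polynomial time. So Algorithm~\ref{alg} applies, and Theorem~\ref{t:1} is proved.

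\section{Choosing the partners (Theorem~\ref{t:2})}

So far the choice at step~3 was arbitrary. It can always be made so that the iteration removes at most two edges from $N$.

\begin{lemma} \label{l:choice}
Every non-empty matching $N$ of good edges contains an edge $e$ with a partner $f \in E$ that meets at most one edge of $N$.
\end{lemma}
\begin{proof}
Let $A$ be inclusion minimal among the members of $\FF$ that contain an edge of $N$, and let $e \in N$ be contained in $A$.

Suppose first that $A$ meets no other edge of $N$, and let $f$ be any partner of $e$.
By the definition of partners, $f$ has an end in $A \setminus e$.
This end belongs to no edge of $N$, so $f$ is as required.

Otherwise, $A$ meets some $f \in N \setminus \{e\}$.
The only edge of $N$ that $f$ meets is $f$ itself, so it suffices to show that $e,f$ are partners.
Suppose that some $B \in \FF$ contains $e$ and is disjoint from $f$.
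If $A \cup B \neq V$, then $A \cap B \in \FF$ is a proper subset of $A$ that contains $e$.
If $A \cup B=V$, then $V \setminus B \in \FF$ is a proper subset of $A$ that contains $f$.
Either case contradicts the choice of $A$.
\end{proof}

At step~3 we now take a pair $e,f$ as in Lemma~\ref{l:choice}, which we find by trying all pairs.
Then $k \geq m/2$, and Lemmas \ref{l:lb} and~\ref{l:ub} give
\[
|J| \ < \ \ell-\frac{m}{2} \ = \ \frac{3}{2} \cdot \frac{2\ell-m}{3} \ \leq \ \frac{3}{2}\,\opt \ .
\]
Together with Lemma~\ref{l:tree}, this proves Theorem~\ref{t:2}.

\end{document}
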